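\documentclass[12pt]{article}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}

\title{A short proof of global existence for the discrete Cucker--Smale model with a weakly singular communication weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Peszek's theorem that the Cucker--Smale particle system with the weight
\[\psi(s)=s^{-\alpha},\qquad 0<\alpha<1,\]
has a global $C^1$ piecewise weak solution for all initial data. It consists of one contraction argument and one differential inequality. The same proof shows that the solution is unique and of class $W^{2,1}$, in every dimension and for the whole range of $\alpha$.
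\end{abstract}

\section{Introduction}

The Cucker--Smale (C-S) model describes $N$ particles in $\R^d$, each of which steers towards the velocities of the others. Their positions $x_i$ and velocities $v_i$ obey
\begin{equation}\label{cs}
\dot x_i=v_i,\qquad \dot v_i=\frac1N\sum_{j=1}^N\psi(|x_j-x_i|)(v_j-v_i),\qquad i=1,\dots,N,
\end{equation}
where the \emph{communication weight} $\psi\ge0$ measures how strongly two particles interact at a given distance. The aim of this paper is a simple construction of global solutions when $\psi$ has an integrable singularity at the origin.

\subsection{Regular weights}

Cucker and Smale \cite{CS} worked with the weights $K(1+s^2)^{-\beta/2}$. For these, as for any bounded Lipschitz weight, global existence follows from the Cauchy--Lipschitz theorem. The main questions are then the long time behaviour and the limit $N\to\infty$, for which we refer to \cite{HL,HaT}.

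\subsection{Weakly singular weights}

From now on
\begin{equation}\label{psi}
\psi(s)=s^{-\alpha}\ \text{ for } s>0,\qquad \psi(0)=0,\qquad 0<\alpha<1.
\end{equation}
For $\alpha\ge1$, particles starting at distinct points would never meet \cite{CCMP}. For the weight \eqref{psi} they can meet, and they can even merge in finite time.

Peszek \cite{P1} proved that, for arbitrary initial data, \eqref{cs} has a global \emph{piecewise weak solution}. This is a $C^1$ trajectory that solves the system weakly between collisions. His proof regularizes $\psi$, establishes uniform H\"older bounds after a collision and passes to the limit. It then obtains continuity of the velocities before a collision from a partition into clusters, an auxiliary system and an induction on the ordered velocities. Finally, it deals with accumulating collisions. In \cite{P2} he showed that the solution is unique and, by combining \cite{P1} with an interpolation inequality, that it belongs to $W^{2,1}$ if $\alpha<\frac12$. The survey \cite{MMPZ} presents the theory in this form. On the line, where the system reduces to first order, $W^{2,1}$ regularity is known for all $\alpha\in(0,1)$; see Byeon \cite{B}.

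We replace this construction by a local fixed point argument and the estimate
\begin{equation}\label{main}
\sum_{i}\int_0^T|\dot v_i|\,dt\le\sum_{i<j}|v_i(0)-v_j(0)|.
\end{equation}
No approximation, compactness or cluster analysis is needed, and we use no result from the papers above. The proof also gives $W^{2,1}$ regularity for $d\ge2$ and $\frac12\le\alpha<1$, which as far as we know has not been recorded.

Both ingredients have precedents. Linear separation of particles after a collision is used in \cite{P1}, and the resulting Lipschitz bound with the factor $t^{-\alpha}$ appears in the uniqueness proof of \cite{P2}. We use that bound to construct the solution. Finiteness of the left-hand side of \eqref{main} is an instance of a theorem of Hendrickx and Tsitsiklis on consensus systems \cite[Theorem 1(b)]{HT}. They prove it by sorting the agents and studying monotone partial sums, and such sums also occur in \cite[Lemma 2.4]{P1}. We differentiate $\sum_{i<j}|v_i-v_j|$ instead. For $d=1$ this is a linear combination of those partial sums, but the computation needs no sorting and works directly in $\R^d$. Related integral bounds are used in \cite{JKLS} to exclude collisions on networks when $\alpha\ge1$.

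\subsection{Notation and preliminaries}

Section 2 contains the proof, and Section 3 illustrates \eqref{main} on two particles. We write $x=(x_1,\dots,x_N)$, $v=(v_1,\dots,v_N)$ and $\psi_{ij}=\psi(|x_i-x_j|)$. Following \cite{P1}, we put
\[
B_i(t)=\{j:\ (x_j(t),v_j(t))\ne(x_i(t),v_i(t))\}.
\]
Particles $i$ and $j$ \emph{collide} at a time $t>0$ if $x_i(t)=x_j(t)$ and $j\in B_i(s)$ for all $s<t$. They \emph{stick} at $t$ if in addition $v_i(t)=v_j(t)$.

For $a\in\R^d$ let $e(a)=a/|a|$, with $e(0)=0$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{mono}
(e(a)-e(b))\cdot(a-b)=\big(|a|-e(b)\cdot a\big)+\big(|b|-e(a)\cdot b\big)\ge0 .
\end{equation}
If $w$ is an absolutely continuous curve in $\R^d$, then $|w|$ is absolutely continuous and
\begin{equation}\label{chain}
\frac{d}{dt}|w|=e(w)\cdot\dot w\qquad\text{a.e.}
\end{equation}
Where $w\ne0$ this is the chain rule. Where $w=0$ the function $|w|$ has a minimum, so its derivative vanishes if it exists.

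\section{Main result}

\subsection{Outline}

We show that a solution can be started from any configuration (Proposition \ref{local}) and that its velocity has a limit at the end of any interval of existence (Proposition \ref{length}). The usual continuation argument then makes it global. Collision times play no part in this construction; they are described afterwards, in Corollary \ref{piecewise}.

\subsection{Notion of solution}

\begin{defi}\label{sol}
Let $J$ be an interval $[0,T]$ or $[0,T)$, where $T=\infty$ is allowed in the second case. A \emph{solution} on $J$ is a pair $(x,v)$ that is absolutely continuous on compact subintervals of $J$, satisfies \eqref{cs} almost everywhere, and obeys
\begin{equation}\label{rule}
B_i(t)\subset B_i(s)\qquad\text{for all $i$ and all $s\le t$ in $J$.}
\end{equation}
\end{defi}

Condition \eqref{rule} is the rule of \cite{P1} that stuck particles stay together. In all other respects \cite[Definition 2.1]{P1} asks for less. A piecewise weak solution is a function $x\in C^1([0,T])$ with the prescribed initial data and the following property. If $T_n<T_{n+1}$ are consecutive collision times, with $0$ and $T$ counted among them, then for every $t\in(T_n,T_{n+1})$ the function $x$ is a weak $W^{2,1}([T_n,t])$ solution of
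\begin{equation}\label{reduced}
\dot x_i=v_i,\qquad \dot v_i=\frac1N\sum_{j\in B_i(s)}\psi_{ij}\,(v_j-v_i),
\end{equation}
with $s=T_n$. The existence theorem \cite[Proposition 2.7]{P1} allows, in its proof, the collision times to accumulate at the finitely many sticking times. The later formulations in \cite{P2,MMPZ} take the $T_n$ to be the sticking times themselves. We will obtain both versions.

\subsection{Existence after a collision}

\begin{prop}\label{local}
For arbitrary initial data there is a solution on some interval $[0,\tau]$, $\tau>0$. Any two solutions with the same initial data coincide near $t=0$.
\end{prop}

\begin{proof}
Let $(\xi,\eta)=(x(0),v(0))$ be the data and $B_i=B_i(0)$. For $j\in B_i$, the quotient $|\xi_i-\xi_j+t(\eta_i-\eta_j)|/t$ is either a positive constant or tends to infinity as $t\to0^+$. So we can fix $\ve>0$ such that
\[
|\xi_i-\xi_j+t(\eta_i-\eta_j)|\ge3\ve t\qquad\text{whenever } j\in B_i,\ 0\le t\le\ve .
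\]
For $0<\tau\le\ve$ let $\|v\|=\max_i\max_{[0,\tau]}|v_i|$, and consider the complete metric space
\[
X_\tau=\big\{v\in C([0,\tau];\R^{Nd}):\ \|v-\eta\|\le\ve,\ \ v_i\equiv v_j\text{ if } j\notin B_i\big\}.
\]
To $v\in X_\tau$ we associate $x(t)=\xi+\int_0^tv\,ds$. Since $|x_i(t)-\xi_i-t\eta_i|\le\ve t$, we have
\begin{equation}\label{sep}
|x_i(t)-x_j(t)|\ge\ve t\qquad\text{for } j\in B_i,\ 0\le t\le\tau .
\end{equation}
Define
\[
(\Phi v)_i(t)=\eta_i+\frac1N\sum_{j\in B_i}\int_0^t\psi_{ij}\,(v_j-v_i)\,ds .
\]

On $[\ve t,\infty)$ the function $\psi$ is bounded by $(\ve t)^{-\alpha}$ and has Lipschitz constant $\alpha(\ve t)^{-\alpha-1}$. If $\tilde v\in X_\tau$ has positions $\tilde x$ and weights $\tilde\psi_{ij}$, then $|x_i(t)-\tilde x_i(t)|\le t\|v-\tilde v\|$. Hence, by \eqref{sep},
\begin{equation}\label{lip}
\psi_{ij}(t)\le Ct^{-\alpha},\qquad |\psi_{ij}(t)-\tilde\psi_{ij}(t)|\le Ct^{-\alpha}\|v-\tilde v\|\qquad\text{for } j\in B_i .
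\end{equation}
Here and below $C$ denotes constants independent of $\tau$, $v$ and $\tilde v$. All velocities are bounded by $\|\eta\|+\ve$, and $\alpha<1$, so integration gives
\[
\|\Phi v-\eta\|\le C\tau^{1-\alpha},\qquad \|\Phi v-\Phi\tilde v\|\le C\tau^{1-\alpha}\|v-\tilde v\| .
\]
If $j\notin B_i$, then $B_i=B_j$ and $(x_i,v_i)\equiv(x_j,v_j)$, whence $(\Phi v)_i\equiv(\Phi v)_j$. Thus for all small $\tau$ the map $\Phi$ is a contraction of $X_\tau$ into itself, and it has exactly one fixed point.

The fixed point is absolutely continuous. It satisfies \eqref{cs}, because the terms with $j\notin B_i$ vanish. It satisfies \eqref{rule}, because $B_i(t)=B_i$ on $[0,\tau]$ by \eqref{sep}. Conversely, by continuity and \eqref{rule}, the velocity of any solution with data $(\xi,\eta)$ lies in $X_\tau$ for small $\tau$, and is then a fixed point of $\Phi$.
\end{proof}

\subsection{The total variation of the velocities}

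\begin{prop}\label{length}
Every solution on an interval $J$ satisfies
\[
\sum_i\int_J|\dot v_i|\,dt\le\sum_{i<j}|v_i(0)-v_j(0)| .
\]
\end{prop}

\begin{proof}
Let
\[
V=\sum_{i<j}|v_i-v_j|,\qquad p_i=\sum_{k=1}^Ne(v_i-v_k).
\]
By \eqref{chain}, \eqref{cs} and the symmetry $\psi_{ij}=\psi_{ji}$, almost everywhere
\[
\dot V=\sum_ip_i\cdot\dot v_i=-\frac1N\sum_{i<j}\psi_{ij}\,(p_i-p_j)\cdot(v_i-v_j).
\]
For $i<j$ we have
\[
(p_i-p_j)\cdot(v_i-v_j)=\sum_{k=1}^N\big(e(v_i-v_k)-e(v_j-v_k)\big)\cdot(v_i-v_j)\ge2|v_i-v_j| .
\]
Indeed, every term is nonnegative by \eqref{mono} with $a=v_i-v_k$ and $b=v_j-v_k$, and the terms $k=i$ and $k=j$ both equal $|v_i-v_j|$. Therefore
\[
\sum_i|\dot v_i|\le\frac2N\sum_{i<j}\psi_{ij}|v_i-v_j|\le-\dot V .
\]
Integrate over $[0,t]\subset J$, use $V(t)\ge0$, and let $t$ tend to the right end of $J$.
\end{proof}

\subsection{Global solutions}

\begin{theo}\label{global}
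Let $N,d\ge1$ and $0<\alpha<1$. For arbitrary initial data, the system \eqref{cs} with the weight \eqref{psi} has exactly one solution on $[0,\infty)$. For every $T>0$ it satisfies \eqref{main}, and $x\in W^{2,1}([0,T])\subset C^1([0,T])$.
\end{theo}

\begin{proof}
Two solutions with the same data agree wherever both are defined. Otherwise Proposition \ref{local}, applied at the last time up to which they agree, would give a contradiction. So all solutions with the given data combine into one solution on $[0,T^*)$, where $T^*>0$ is the supremum of their times of existence.

Suppose that $T^*<\infty$. By Proposition \ref{length}, $\dot v\in L^1(0,T^*)$. Hence $v$, and then $x$, extend to absolutely continuous functions on $[0,T^*]$, and \eqref{rule} persists at $T^*$ by continuity. Attaching the solution from Proposition \ref{local} with data $(x(T^*),v(T^*))$ produces a solution beyond $T^*$, which is impossible. Thus $T^*=\infty$. The remaining assertions follow from Proposition \ref{length}.
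\end{proof}

The existence theorem of \cite{P1}, with its description of the collision times, now follows.

\begin{coro}\label{piecewise}
The solution from Theorem \ref{global} has the following properties.
\begin{enumerate}
\item For all $0\le s<t$, the function $x$ is a weak $W^{2,1}([s,t])$ solution of \eqref{reduced}.
\item There are at most $N-1$ sticking times.
\item Collision times can accumulate only at a sticking time, and only from the left. On every open interval free of collision times, $x$ is smooth.
\end{enumerate}
In particular, $x$ is a $C^1$ piecewise weak solution on $[0,T]$ for every $T>0$.
\end{coro}

\begin{proof}
1. By \eqref{rule}, the terms of \eqref{cs} with $j\notin B_i(s)$ vanish after time $s$. Since $v$ is absolutely continuous, its weak derivative is its a.e.\ derivative.

2. By \eqref{rule}, the number of distinct points among the $(x_i(t),v_i(t))$ never increases, and it drops at each sticking time.

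3. By \eqref{rule} and continuity, the set $\{t:j\notin B_i(t)\}$ is empty or a closed half-line, whose endpoint is $0$ or a sticking time. Let $0<S_1<\dots<S_m$ be the sticking times, and put $S_0=0$, $S_{m+1}=\infty$. Then each $B_i$ is constant on each $[S_k,S_{k+1})$. For $j\in B_i(S_k)$, the $C^1$ function $x_i-x_j$ has nonzero derivative at each of its zeros in this interval. It therefore has finitely many zeros in $[S_k,t]$ for every $t<S_{k+1}$, which proves the first assertion. On an open interval free of collision times, the sets $B_i$ are constant and $x_i\ne x_j$ for $j\in B_i$. There \eqref{reduced} is an ODE with smooth right-hand side.
\end{proof}

As in \cite{P1,P2}, we leave open whether collision times can actually accumulate. The proof does not depend on the answer.

\begin{rem}
Although we do not need it, uniqueness holds even without the rule \eqref{rule}. We adapt an argument from \cite{P2}. Let $(x,v)$ be our solution, and let $(\tilde x,\tilde v)$ be locally absolutely continuous, satisfy \eqref{cs} a.e.\ and have the same data. Then $u=\tilde v-v$ obeys
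\[
\dot u_i=\frac1N\sum_j\tilde\psi_{ij}(u_j-u_i)+\frac1N\sum_{j\in B_i(0)}(\tilde\psi_{ij}-\psi_{ij})(v_j-v_i).
\]
By \eqref{chain}, symmetry and \eqref{mono}, the first sum makes a nonpositive contribution to $\frac{d}{dt}\sum_i|u_i|$. The proof of \eqref{lip} uses only that $v$ and $\tilde v$ stay within $\ve$ of $\eta$, so on a short interval $[0,\tau]$ the second sum is at most $Ct^{-\alpha}\|u\|$ in norm. Hence $\|u\|\le C\tau^{1-\alpha}\|u\|$, and $u=0$ near $t=0$. As in Theorem \ref{global}, this implies $u\equiv0$.
\end{rem}

\section{Two particles -- sharpness of the estimate}

The sticking trajectories found in \cite[Section 3]{P1} show why Proposition \ref{length} controls the products $\psi_{ij}|v_i-v_j|$ and not the weights alone. Let $N=2$, $d=1$ and $x_2=-x_1=\phi/2$. Then \eqref{cs} reads $\ddot\phi=-\psi(|\phi|)\dot\phi$. Given $t_0>0$, set
\[
\phi(t)=\Big(\frac{\alpha}{1-\alpha}(t_0-t)\Big)^{1/\alpha}\ \text{ for } t\le t_0,\qquad \phi(t)=0\ \text{ for } t\ge t_0 .
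\]
Then $\dot\phi=-\phi^{1-\alpha}/(1-\alpha)$, so $\phi$ defines a solution in which the particles stick at $t_0$. For $t<t_0$ the weight equals
\[
\psi(\phi(t))=\frac{1-\alpha}{\alpha(t_0-t)},
\]
which is not integrable. On the other hand $\ddot\phi\ge0$, and so
\[
\int_0^{t_0}\big(|\dot v_1|+|\dot v_2|\big)\,dt=\int_0^{t_0}\ddot\phi\,dt=|v_1(0)-v_2(0)| .
\]
Thus \eqref{main} can be an equality. Moreover, on $[0,t_0)$ the function $\ddot\phi$ is a positive multiple of $(t_0-t)^{1/\alpha-2}$. For any given $p>1$ it fails to lie in $L^p(0,t_0)$ once $\alpha$ is close to $1$. Hence $W^{2,1}$ cannot be replaced in Theorem \ref{global} by $W^{2,p}$ with an exponent $p>1$ independent of $\alpha$.

\end{document}
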